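\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\acc{\operatorname{Acc}}
\newcommand\vol{\operatorname{vol}}
\newcommand\ord{\operatorname{ord}}
\newcommand\coeff{\operatorname{coeff}}
\newcommand\supp{\operatorname{Supp}}
\newcommand\exc{\operatorname{Exc}}
\newcommand\mc{\mathcal C}
\newcommand\omc{\overline{\mathcal C}}
\newcommand\ms{\mathcal S}
\newcommand\mt{\mathcal T}
\newcommand\kk{\mathbb K^2}
\newcommand\R{\mathbb R}

\begin{document}
\title[Accumulation points of volumes: a short proof]
{A short proof of the Alexeev--Liu theorem on accumulation points of volumes}
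\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J29; Secondary 14E30}
\keywords{log canonical surfaces, volume, accumulation points, Dickson's lemma}

\begin{abstract}
  Let $\mc\subset(0,1]$ be a DCC set. Alexeev and Liu characterized the
  accumulation points of the volumes of log canonical surfaces with
  coefficients in $\mc$. We give a short proof of their theorem, for real
  coefficients and in any characteristic. Beyond standard surface theory it
  uses only log birational boundedness; the limit surface is found by
  Dickson's lemma. The descending chain condition for volumes is not assumed,
  and follows from the same argument.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a projective log canonical surface. Its volume is the number
\[
  \vol(K_X+B)=\lim_{m\to\infty}\frac{h^0(X,\lfloor m(K_X+B)\rfloor)}{m^2/2},
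\]
which equals $(K_X+B)^2$ when $K_X+B$ is ample. For $\mc\subset(0,1]$, write
$\ms(\mc)$ for the class of such surfaces whose boundary has coefficients in
$\mc$, and put
\[
  \kk(\mc)=\{(K_X+B)^2\mid (X,B)\in\ms(\mc),\ K_X+B\text{ ample}\}.
\]

Alexeev \cite[Theorem~8.2]{Ale94} showed that $\kk(\mc)$ inherits the
descending chain condition (DCC) from $\mc$. It has accumulation points even
for $\mc=\emptyset$, by an example of Blache \cite{Bla95}. Alexeev and Liu
described all of these points, and so proved Blache's conjecture on their
rationality. We give a simpler proof of their result, which is stated below.
Accessible nklt centers are recalled in Definition~\ref{def:accessible}.

\begin{thm}[{\cite[Theorem~1.1]{AL19}}]\label{thm:main}
  Let $\mc\subset(0,1]$ be a DCC set with closure $\omc$. A real number
  $v_\infty>0$ belongs to the set $\acc(\kk(\mc))$ of accumulation points of
  $\kk(\mc)$ if and only if some $(X,B)\in\ms(\omc\cup\{1\})$ has the
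  following three properties.
  \begin{enumerate}
  \item The divisor $K_X+B$ is ample of volume $v_\infty$.
  \item At least one of the following holds:
    \begin{enumerate}
    \item some divisor $E$ over $X$ has codiscrepancy
      $b(E,X,B)\in\acc(\mc)$;
    \item some nklt center of $(X,B)$ is accessible.
    \end{enumerate}
  \item If $1\notin\omc$, then all components of $\lfloor B\rfloor$ have
    geometric genus $0$ or $1$.
  \end{enumerate}
\end{thm}

The proof in \cite{AL19} starts from Alexeev's log birational boundedness
theorem \cite[Theorem~7.6]{Ale94}. It also relies on the DCC for volumes, on
the reduction to one fixed surface in \cite[Section~5]{AM04}, and, at the
decisive step, on the monotonicity theorem \cite[Theorem~8.5]{Ale94}. The last
result concerns klt pairs, so the nklt case needs a further argument. Over
$\mathbb C$, Filipazzi \cite{Fil20} proved in every dimension that the set of
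volumes is closed if $\mc$ is closed and contains~$1$. His argument does not
address (ii) and (iii). Besides birational boundedness it uses the DCC for
volumes, a uniform bigness theorem, and deformation invariance of log
plurigenera.

Of all these results we keep only birational boundedness
(Theorem~\ref{thm:bounded}). In Section~\ref{sec:constr} one explicit
construction proves all cases of the ``if part''. The ``only if part'' is
proved in Section~\ref{sec:limit}. There a sequence of log surfaces leads, in
the limit, to infinitely many inequalities for codiscrepancies. The main point
is that, for a nef log canonical divisor, finitely many of them imply the rest
(Lemma~\ref{lem:key}). These finitely many inequalities define the limit
surface. The argument makes no distinction between klt and nklt pairs, and it
also gives back Alexeev's theorem:

\begin{cor}[{\cite[Theorem~8.2]{Ale94}}]\label{cor:dcc}
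  If $\mc\subset(0,1]$ is a DCC set, then so is $\kk(\mc)$.
\end{cor}

\begin{rmk}
  Two devices in Section~\ref{sec:limit} are taken from Hacon, McKernan and Xu
  \cite[Section~5]{HMX13}, whose method descends from \cite[Section~8]{Ale94};
  see also \cite{HK19} for surfaces. One is the pointwise limit of the
  coefficient functions. The other is a small decrease of the boundary, after
  which only finitely many divisors matter. Lemma~\ref{lem:key} takes the place
  of \cite[Theorem~8.5]{Ale94} and of the induction by ``cuts'' in
  \cite[Lemma~5.7]{HMX13}, where valuations with minimal coefficient already
  appear. Section~\ref{sec:constr} is a variant of the construction at a single
  node in \cite{Liu17} and \cite[Section~3]{AL19}; a toric refinement of that
  construction is given by Shao \cite{Sha25}.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

The ground field is algebraically closed, of any characteristic. Surfaces are
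normal and projective, divisors have real coefficients, and canonical divisors
on birational surfaces are chosen compatibly. For the basic notions see
\cite{KM98}.

A \emph{divisor over} $X$ is an irreducible curve $E$ on some resolution
$f\colon Y\to X$, identified with its valuation $\ord_E$. Curves on $X$ are
included. If $K_X+B$ is $\R$-Cartier, with $B$ not necessarily effective, we
write $K_Y+B_Y=f^*(K_X+B)$. The \emph{codiscrepancy} $b(E,X,B)$ is the
coefficient of $E$ in $B_Y$. The pair is \emph{log canonical} if $B\ge0$ and
all codiscrepancies are at most $1$. Its \emph{nklt centers} are then the images
of the divisors of codiscrepancy $1$.

An exceptional divisor $E$ over a log canonical surface has geometric genus at
most $1$. Indeed, either $E$ is rational, or it lies on the minimal resolution
$Y$, where $B_Y\ge0$ and so $2p_a(E)-2=(K_Y+E)E\le(K_Y+B_Y)E=0$.

The closure of a DCC set is a DCC set, and almost all terms of a convergent
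sequence in a DCC set are less than or equal to the limit. In particular, the
accumulation points of a DCC set $\mc\subset(0,1]$ are positive and are
approached from below.

\subsection{Volumes}
We use the following standard facts; see \cite{Laz04} for the first three, and
\cite{Fuj12,Tan14} for the fourth.

\begin{itemize}
\item[(V1)] The volume is continuous on $N^1(X)_\R$ and invariant under
  birational pull-back. It does not decrease under birational push-forward, or
  when an effective divisor is added.
\item[(V2)] On a smooth surface, if $LP>0$ for some nef $P$, then
  $\vol(L)\ge L^2$ by Riemann--Roch.
\item[(V3)] A big divisor on a smooth surface has a Zariski decomposition
  $L=P+N$. The positive part $P$ is the largest nef divisor with $P\le L$, and
  $\vol(L)=P^2$. The components of $N$ are orthogonal to $P$ and have negative
  definite intersection matrix.
\item[(V4)] Let $(Y,\Delta)$ be log canonical, with $Y$ smooth and $K_Y+\Delta$
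  big. There is a birational morphism $g\colon Y\to X$ such that
  $(X,g_*\Delta)$ is log canonical, $K_X+g_*\Delta$ is ample, and its pull-back
  is the positive part of $K_Y+\Delta$. This is the \emph{log canonical model}.
  A curve $E$ not contracted by $g$ has $(K_Y+\Delta)E>0$.
\end{itemize}

\begin{lem}\label{lem:strict}
  Let $h\colon Y\to X$ be a resolution, $A$ an ample divisor on $X$, and $L$ a
  big divisor on $Y$. If $h_*L\le A$ and $L\not\ge h^*A$, then $\vol(L)<A^2$.
\end{lem}
\begin{proof}
  Let $P=h^*A$, let $Q$ be the positive part of $L$, and put $F=P-Q$. Since
  $-F$ is $h$-nef and $h_*F\ge0$, the negativity lemma
  \cite[Lemma~3.39]{KM98} gives $F\ge0$. Also $F\ne0$, because $L\ge Q$. Now
  $P^2-Q^2=PF+QF$ is a sum of two nonnegative terms. If both vanished, then
  $F^2=PF=0$, and $F\equiv0$ by the Hodge index theorem. This is impossible for
  a nonzero effective divisor.
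\end{proof}

\subsection{Toroidal divisors}
An \emph{snc pair} $(Z,D)$ is a smooth surface with a reduced simple normal
crossing divisor. If $Y\to Z$ is a sequence of blow-ups of nodes of $D$ and of
its total transforms, then $D_Y$ is the reduced total transform of $D$. The
components of all these $D_Y$ are called \emph{toroidal} divisors. The pairs
$(Z,D)$ and $(Y,D_Y)$ have the same toroidal divisors.

A toroidal divisor $E$ centered at a node in $D_1\cap D_2$ is determined by the
node and by its \emph{weight} $(p,q)=(\ord_ED_1,\ord_ED_2)$. The weights that
occur are the pairs of coprime positive integers. Since $\ord_ED=p+q$, only
finitely many toroidal divisors have $\ord_ED$ below a given bound.

For any divisor $E$ over $Z$, the number $b(E,Z,D)$ is an integer $\le1$, and it
equals $1$ exactly when $E$ is toroidal. So for $\Gamma\le D$ we have
\begin{equation}\label{eq:b}
  \begin{aligned}
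    b(E,Z,\Gamma)&=1-\ord_E(D-\Gamma) &&\text{if $E$ is toroidal,}\\
    b(E,Z,\Gamma)&\le0 &&\text{otherwise.}
  \end{aligned}
\end{equation}
If $\Gamma=\sum b_iD_i$ and $E$ has weight $(p,q)$ as above, the first line reads
\begin{equation}\label{eq:pq}
  b(E,Z,\Gamma)=1-p(1-b_1)-q(1-b_2).
\end{equation}

\begin{defn}[{\cite[Definition~2.3]{AL19}}]\label{def:accessible}
  An nklt center of a log canonical surface $(X,B)$ is \emph{accessible} if,
  for a log resolution $Z\to X$, it is the image of a component of $B_Z$ of
  coefficient $1$ which meets another component of positive coefficient.
\end{defn}

As noted in \cite{AL19}, the choice of resolution is irrelevant. The centers
that are not accessible are the simple elliptic points, and the smooth
components of $\lfloor B\rfloor$ meeting neither the singular locus of $X$ nor
any other component of $B$.

\begin{lem}\label{lem:finite}
  If a log canonical surface $(X,B)$ has no accessible nklt center, then only
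  finitely many divisors over $X$ have positive codiscrepancy.
\end{lem}
\begin{proof}
  Take a log resolution $Z\to X$ and $D=\supp B_Z$. By \eqref{eq:b} it is enough
  to consider the toroidal divisors over one node, where $B_Z$ has coefficients
  $b_1\ge b_2$. If $b_1<1$, then \eqref{eq:pq} is positive for only finitely
  many weights. If $b_1=1$, then $b_2\le0$ by hypothesis, and \eqref{eq:pq} is
  never positive.
\end{proof}

\section{Construction of accumulation points}\label{sec:constr}

We blow up all the nodes of a log resolution many times, and leave the last
exceptional curves out of the boundary. This changes the volume very little. It
also makes the boundary components disjoint, so that the unwanted ones are
contracted on the log canonical model.

\begin{proof}[Proof of the if part of Theorem~\ref{thm:main}]
  Let $(X,B)\in\ms(\omc\cup\{1\})$ satisfy (i)--(iii), and write
  $b(E)=b(E,X,B)$. Take a log resolution $f\colon Z\to X$, and put
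  $P=f^*(K_X+B)$ and $D=\exc(f)\cup\supp f_*^{-1}B$. By (ii) we can choose $f$
  so that either some component $E$ of $D$ has $b(E)\in\acc(\mc)$, or there
  are two intersecting components with $b(D_1)=1$ and $b(D_2)>0$.

  Let $\pi_n\colon Y_n\to Z$ consist of $n\ge1$ rounds of blow-ups. In each
  round we blow up every node of the current total transform of $D$. Call the
  curves created in round $n$ \emph{last}. By induction on $n$, a last curve has
  $\ord_ED>n$. The other components of $D_{Y_n}$ are smooth and pairwise
  disjoint. Define a boundary $\Delta_n$ by giving each component $E$ of
  $D_{Y_n}$ the first applicable coefficient in the list
  \[
    \begin{cases}
      0 & \text{if $E$ is last,}\\
      \text{an element of }\mc\cap\big(b(E)-\tfrac1n,\,b(E)\big)
        & \text{if } b(E)\in\acc(\mc),\\
      b(E) & \text{if $E$ is a component of $B$,}\\
      1 & \text{if $E$ is exceptional over $X$.}
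    \end{cases}
  \]
  Then $(Y_n,\Delta_n)$ is log canonical. Put $v_n=\vol(K_{Y_n}+\Delta_n)$.

  In all four cases the coefficient is at least $b(E)-\frac1n\ord_ED$, so that
  \[
    K_{Y_n}+\Delta_n\ge\pi_n^*\big(P-\tfrac1nD\big).
  \]
  By (V1), $\liminf v_n\ge P^2=v_\infty$. From now on let $n$ be so large that
  $v_n>0$.

  The push-forward of $\Delta_n$ to $X$ is at most $B$. Moreover, some curve $E$
  has coefficient less than $b(E)$ in $\Delta_n$. In case (ii.a), take the
  component of $D$ with $b(E)\in\acc(\mc)$. In case (ii.b), take the last curve
  of weight $(n,1)$ over a point of $D_1\cap D_2$, which has $b(E)=b(D_2)>0$ by
  \eqref{eq:pq}. Lemma~\ref{lem:strict} now gives $v_n<v_\infty$.

  It remains to check that $v_n\in\kk(\mc)$. Let $E$ be a component of
  $\Delta_n$ whose coefficient is not in $\mc$. Then this coefficient is $1$,
  and either $E$ is exceptional over $X$, or $E$ is a component of
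  $\lfloor B\rfloor$ and $1\notin\omc$. In both cases $E$ has genus $g\le1$, in
  the second one by (iii). As $E$ meets no other component of $\Delta_n$,
  \[
    (K_{Y_n}+\Delta_n)E=(K_{Y_n}+E)E=2g-2\le0.
  \]
  By (V4), $E$ is contracted on the log canonical model of $(Y_n,\Delta_n)$.
  This model therefore lies in $\ms(\mc)$, and its volume is $v_n$.
\end{proof}

\section{The limit surface}\label{sec:limit}

We begin with the lemma on which the proof rests.

\begin{lem}\label{lem:key}
  Let $(Z,D)$ be an snc pair, and let $m$ be a function on its toroidal divisors
  with values in a DCC subset of $[0,1]$. There is a sequence of blow-ups of
  nodes $\pi\colon Y\to Z$ with the following property. If
  $\Gamma\le\sum_{E\subset D_Y}m(E)E$ is supported on $D_Y$ and $K_Y+\Gamma$ is
  nef, then
  \[
    b(E,Y,\Gamma)\le m(E)\quad\text{for every toroidal divisor }E.
  \]
\end{lem}
\begin{proof}
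  Order $\mathbb N\times\mathbb N\times I$ componentwise, where $I$ is the set
  of values of $m$. Every sequence in this product has a nondecreasing
  subsequence, as one sees by treating the coordinates in turn. Hence any subset
  has finitely many minimal elements, and each of its elements lies above a
  minimal one. This is Dickson's lemma, cf.\ \cite{Dic13}. At each node of $D$,
  apply it to the set of triples $(p,q,m(E))$, where $E$ runs over the toroidal
  divisors centered at that node and $(p,q)$ is the weight of $E$. Choose $Y$ on
  which all the divisors with minimal triples appear.

  Let $\Gamma$ be as in the statement, and put $F=D_Y-\Gamma\ge0$. Fix a node of
  $D$. Over it, $Y$ contains a chain of exceptional curves $E_1,\dots,E_r$
  joining the two branches $E_0$ and $E_{r+1}$. Their weights
  $w_0=(1,0),w_1,\dots,w_{r+1}=(0,1)$ subdivide the quadrant $\R^2_{\ge0}$ and
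  satisfy the usual relations $w_{i-1}+w_{i+1}=-(E_i^2)\,w_i$ for $1\le i\le r$.
  Let $a\ge0$ be the function on the quadrant that is linear on each cone of the
  subdivision and has $a(w_i)=\coeff_{E_i}F$. For the toroidal divisor $E$ of
  weight $w$, we have $a(w)=\ord_EF=1-b(E,Y,\Gamma)$ by \eqref{eq:b}.

  Since $K_Y+D_Y=\pi^*(K_Z+D)$, for $1\le i\le r$ we get
  \[
    0\le(K_Y+\Gamma)E_i=-FE_i=a(w_{i-1}+w_{i+1})-a(w_{i-1})-a(w_{i+1}).
  \]
  Thus $a$ is concave across each ray, hence concave. Being homogeneous and
  nonnegative, it is also monotone: if $w\ge w'$, then
  $a(w)\ge a(w')+a(w-w')\ge a(w')$.

  Now let $E$ be toroidal. If $E$ is a component of $D$, the required inequality
  holds by hypothesis. Otherwise its triple lies above a minimal triple at the
  same node, which belongs to a component $E'$ of $D_Y$. Then
  \[
    b(E,Y,\Gamma)\le b(E',Y,\Gamma)\le m(E')\le m(E).\qedhere
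  \]
\end{proof}

Next we state log birational boundedness. A class of surfaces with closed
subsets is \emph{bounded} if all its members occur as fibers of one projective
family over a base of finite type.

\begin{thm}[{\cite[Theorem~7.6]{Ale94}, \cite[Theorem~4.7]{AM04}}]
  \label{thm:bounded}
  Fix a DCC set $\mc\subset(0,1]$ and $V>0$. For $(X,B)\in\ms(\mc)$ with $K_X+B$
  ample and $(K_X+B)^2\le V$, let $f\colon W\to X$ be the minimal resolution.
  One can choose birational morphisms $g\colon W\to W'$ so that the pairs
  $\big(W',\,g(\supp B_W\cup\exc(f))\big)$ form a bounded class.
\end{thm}

Only a numerical consequence is needed. Call an snc pair $(Z,D)$ an \emph{snc
model} of $(X,B)$ if there is a birational map $Z\dashrightarrow X$ such that $D$
contains all contracted curves and the strict transform of $B$. The \emph{type}
of an snc pair with numbered components $D_i$ is the collection of integers
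$K_Z^2$, $K_ZD_i$ and $D_iD_j$.

\begin{cor}\label{cor:types}
  The surfaces $(X,B)$ of Theorem~\ref{thm:bounded} admit snc models of finitely
  many types.
\end{cor}
\begin{proof}
  A log resolution of the pair in Theorem~\ref{thm:bounded}, with the exceptional
  curves added to the boundary, is an snc model of $(X,B)$. We may assume that
  the base of the bounding family is integral and that these pairs are dense in
  it. A log resolution of the geometric generic fiber spreads out, together with
  its boundary components, to a fiberwise log resolution over a finite cover of a
  dense open subset of the base. There the type is constant. Conclude by
  Noetherian induction.
\end{proof}

\begin{proof}[Proof of the only if part of Theorem~\ref{thm:main}]
  Take $(X_s,B_s)\in\ms(\mc)$ with $K_{X_s}+B_s$ ample, whose volumes
  $v_s\ne v_\infty$ converge to $v_\infty$. We pass to subsequences without
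  changing notation. By Corollary~\ref{cor:types} we may assume that the
  $(X_s,B_s)$ have snc models $(Z_s,D_{Z_s})$ of one type. The type determines
  the dual graph of the boundary, so we can match the components and the nodes
  for different $s$. Using weights, we then index the toroidal divisors of all
  these pairs by one countable set $\mt$. For $E\in\mt$ put
  \[
    m_s(E)=
    \begin{cases}
      \coeff_EB_s & \text{if $E$ is a curve on $X_s$,}\\
      1 & \text{if $E$ is exceptional over $X_s$.}
    \end{cases}
  \]
  These numbers lie in $\mc\cup\{0,1\}$. By a diagonal argument we may assume
  that $m_s$ converges pointwise to a function $m\colon\mt\to\omc\cup\{0,1\}$.

  Apply Lemma~\ref{lem:key} to $m$. The blow-ups in its proof depend only on the
  weights and on $m$, so we can blow up corresponding nodes on all the $Z_s$. We
  obtain snc models $(Y_s,D)$ of $(X_s,B_s)$, again of one type. Here and below,
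  corresponding divisors supported on the boundaries of the $Y_s$ are denoted by
  the same letter. Their intersection numbers, and their orders along any
  $E\in\mt$, do not depend on $s$. Put
  \[
    \Delta=\sum_{E\subset D}m(E)E.
  \]
  By the DCC we may assume that $m_s(E)\le m(E)$ for all $s$ and for each of the
  finitely many components $E$ of $D$.

  \medskip
  \noindent\textbf{Claim 1.} \emph{After passing to a subsequence,
  $K_{Y_s}+\Delta$ is big with positive part $K_{Y_s}+\Gamma$, where $\Gamma$ is
  supported on $D$ and independent of $s$. The number $u=(K_{Y_s}+\Gamma)^2$ is
  independent of $s$, and $v_s\le u$.}

  \smallskip
  Pull $K_{X_s}+B_s$ back to a common resolution of $X_s$ and $Y_s$, and push it
  forward to $Y_s$. The resulting divisor $K_{Y_s}+\Gamma_s$ is nef, and has
  volume at least $v_s$. Since $(Y_s,D)$ is an snc model, $\Gamma_s$ is supported
  on $D$. Its coefficients are $b(E,X_s,B_s)\le m_s(E)\le m(E)$, so
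  $\Gamma_s\le\Delta$. Hence $K_{Y_s}+\Delta$ has volume at least $v_s>0$. By
  (V3) its negative part satisfies $0\le N_s\le\Delta-\Gamma_s$, so $N_s$ is
  supported on $D$. We may assume that $\supp N_s$ is the same for all $s$. Then
  $N_s$ is determined by the nondegenerate linear system
  $N_sE=(K_{Y_s}+\Delta)E$, $E\subset\supp N_s$, which does not depend on $s$.
  This proves the claim, with $\Gamma=\Delta-N_s$.

  \medskip
  Define $(X,B)$ to be the log canonical model of $(Y_1,\Delta)$. It lies in
  $\ms(\omc\cup\{1\})$, and $K_X+B$ is ample of volume $u$. For $E\in\mt$ the
  number $b(E):=b(E,Y_s,\Gamma)$ does not depend on $s$, and it equals
  $b(E,X,B)$. Lemma~\ref{lem:key} gives
  \begin{equation}\label{eq:bm}
    b(E)\le m(E)\quad\text{for all }E\in\mt.
  \end{equation}

  To bound $v_s$ from below we use the following implication, valid for every
  $s$ and every $\epsilon\ge0$:
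  \begin{equation}\label{eq:lower}
    \begin{gathered}
      \text{if }\ b(E)-\epsilon\ord_ED\le m_s(E)\ \text{ for all }E\in\mt,\\
      \text{then }\ \vol(K_{Y_s}+\Gamma-\epsilon D)\le v_s.
    \end{gathered}
  \end{equation}
  Indeed, every curve $E$ on $X_s$ then has
  $b(E,Y_s,\Gamma-\epsilon D)\le\coeff_EB_s$. For toroidal $E$ this is the
  hypothesis, and for all other $E$ the left side is $\le0$ by \eqref{eq:b}. So
  pulling $K_{Y_s}+\Gamma-\epsilon D$ back to a common resolution and pushing it
  forward to $X_s$ gives a divisor $\le K_{X_s}+B_s$, and (V1) applies.

  \medskip
  \noindent\textbf{Claim 2.} \emph{$u=v_\infty$, so {\rm(i)} holds.}

  \smallskip
  Fix $\epsilon>0$ so small that
  $(K_{Y_s}+\Gamma-\epsilon D)(K_{Y_s}+\Gamma)>0$. The inequality in the
  hypothesis of \eqref{eq:lower} is automatic when $\ord_ED\ge1/\epsilon$. For
  each of the finitely many remaining $E\in\mt$ it holds for $s\gg0$, because
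  $b(E)-\epsilon\ord_ED<m(E)$ by \eqref{eq:bm}. Therefore (V2) and Claim~1 give
  \[
    (K_{Y_s}+\Gamma-\epsilon D)^2\le v_s\le u\qquad\text{for }s\gg0.
  \]
  The left side does not depend on $s$, and tends to $u$ as $\epsilon\to0$. Hence
  $v_s\to u$.

  \medskip
  \noindent\textbf{Claim 3.} \emph{Condition {\rm(ii)} holds.}

  \smallskip
  We now know that $v_s<u$. By \eqref{eq:lower} with $\epsilon=0$, for every $s$
  there is $E\in\mt$ with $0\le m_s(E)<b(E)$. Suppose that (ii.b) fails. By
  Lemma~\ref{lem:finite}, the same $E$ then occurs for infinitely many $s$. For
  these $s$ we have
  \[
    m_s(E)<b(E)\le m(E)=\lim_{t\to\infty}m_t(E).
  \]
  So $b(E)$ is an accumulation point of $\mc\cup\{0,1\}$, and hence of $\mc$. This
  is (ii.a).

  \medskip
  \noindent\textbf{Claim 4.} \emph{Condition {\rm(iii)} holds.}

  \smallskip
  Suppose that $1\notin\omc$. A component of $\lfloor B\rfloor$ is the birational
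  image of a component $E$ of $D$ with $m(E)=1$. For $s\gg0$ we must have
  $m_s(E)=1$. As $1\notin\mc$, the curve $E\subset Y_s$ is then exceptional over
  $X_s$, so its genus is at most $1$. By adjunction the genus depends only on the
  type, so the same is true of $E\subset Y_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dcc}]
  Claims 1 and 2 did not use that $v_\infty>0$. They show that every convergent
  sequence in $\kk(\mc)$ has a subsequence whose terms do not exceed the limit. A
  strictly decreasing sequence would converge and have no such subsequence.
\end{proof}

\end{document}
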